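\documentclass[a4paper,10pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bd}{\operatorname{bd}}
\newcommand{\B}{\mathcal{B}}

\begin{document}
\begin{center}
{\bf\large Brill--Noether existence on graphs of bounded width}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent
{\it Abstract.} We prove Baker's Brill--Noether existence conjecture up to a constant factor,
in every rank and degree, for finite graphs of bounded branchwidth, and for planar graphs
with widely separated edge lengths.

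\

A smooth projective curve of genus $g$ over an algebraically closed field has a divisor of degree $d$
and rank at least $r$ whenever
\begin{equation}
\label{rho}
(r+1)(g-d+r)\leq g.
\end{equation}
M. Baker conjectured that the same holds on every finite graph of genus $g$
(\cite{baker} Conjecture 3.9). He proved it for metric graphs, by specialization from curves.
That proof allows a ramified base change, so it produces a divisor only on some subdivision of the
given graph. The distinction matters: by \cite{DSW}, subdividing all the edges equally can lower the gonality.

The conjecture is known for $g\leq 5$ by \cite{AR}, and for some special families, such as
complete graphs and cactus graphs; see the introduction of \cite{manj} for references.
In degree $g-1$ it predicts a divisor of rank at least $\lfloor\sqrt g\rfloor-1$.
M. Manjunath has proposed in \cite{manj} an asymptotic version, which asks for rank at least a constant
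times $\sqrt g$ along a family of graphs. He proves it for several families of well connected regular graphs,
such as expanders of even valence, in degrees $g-1-o(\sqrt g)$.
His method relies on a spectral gap.

Here we deal with graphs having small separators. Theorem~\ref{main} settles the asymptotic
problem for every family of bounded branchwidth, or equivalently of bounded treewidth, and it does so for all
pairs $(r,d)$ at once: if the branchwidth is at most $k$, it is enough to replace $g$ by $g/3k$ on the right side of
(\ref{rho}). There is no restriction on valences, on multiple edges, or on subdivisions.
The theorem also gives, up to a constant, the pointed form of the conjecture,
stated by N. Pflueger and N. Solomon in \cite{PS}.
Theorem~\ref{planar} gives an absolute constant for planar graphs of any width, under a
condition on the edge lengths which holds with logarithmic density one.

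These results fall short of Baker's conjecture in two ways. We do not obtain the constant $1$, and
for arbitrary graphs we do not obtain a constant independent of the width.

The proofs are combinatorial. We use the dictionary between divisors of degree $g-1$ and orientations, due to
Baker--Norine \cite{BN} and An--Baker--Kuperberg--Shokrieh \cite{ABKS}, to glue divisor classes
chosen on different subgraphs. We then show that a glued class, perturbed by $n$ points,
transfers at most $n$ chips through any one vertex. The interpretation of the rank by paths and
flows goes back to S. Backman \cite{backman}.

\section{Statement of the main results}

\subsubsection{Conventions}
\label{not}
A graph $G$ is finite and connected; it may have multiple edges but it has no loops.
Its genus is $g=g(G)=\#E(G)-\#V(G)+1$. A divisor is an integer combination of vertices.
The principal divisors are those of the form
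$$
\sum_{v}\Bigl(\sum_{uv\in E(G)}(f(v)-f(u))\Bigr)v,\qquad f:V(G)\to\Z ,
$$
and $D\sim D'$ means that $D-D'$ is principal. We write $h^0(D)$ for the least degree of an
effective divisor $E$ such that $D-E$ is not equivalent to an effective divisor. The rank of $D$ is
$h^0(D)-1$. With $K=\sum_v(\operatorname{val}(v)-2)v$, the Riemann--Roch theorem of \cite{BN} reads
\begin{equation}
\label{RR}
h^0(D)-h^0(K-D)=\deg D-g+1.
\end{equation}

Let $H$ be a set of edges of $G$, which we identify with the subgraph formed by these edges and their ends.
The {\it boundary} $\bd H$ is the set of vertices lying both on an edge of $H$ and on an edge not in $H$.
The other vertices of $H$ are its {\it interior} vertices. Subgraphs with no common edge have disjoint interiors.

If a spanning tree has been chosen, the $g$ edges outside it are called {\it chords}.

\subsubsection{Branchwidth}
\label{bw}
A {\it branch decomposition} of $G$ is a rooted tree $\B$, in which every node other than a leaf has two
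children, together with a bijection between the leaves of $\B$ and the edges of $G$.
For a node $t$ let $E_t\subset E(G)$ be the set of leaves below $t$ (a node counts as lying below itself).
We say that $G$ has {\it branchwidth at most $k$} if $\B$ can be chosen so that
$$
\#\bd E_t\leq k\quad\text{for every node } t.
$$
This notion is due to Robertson and Seymour \cite{RS10}.
The branchwidth is at most the treewidth plus one. It is at most $2$ for graphs with no
$K_4$ minor, and it is bounded on every class of graphs which excludes a planar minor (\cite{RS5}).

\begin{thm}
\label{main}
Let $G$ be a graph of genus $g$ and branchwidth at most $k$, where $k\geq 1$.
\begin{enumerate}[(i)]
\item
\label{main1}
Let $r\geq 0$ and $d$ be integers such that
$$
3k\,(r+1)(g-d+r)\leq g.
$$
Then $G$ has a divisor of degree $d$ and rank at least $r$.
\item
\label{main2}
Let $\lambda=(\lambda_1\geq\lambda_2\geq\ldots)$ be a partition with $12k|\lambda|\leq g$.
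Then $G$ has a divisor $D$ of degree $g-1$ such that
$$
h^0(D+(i-j)v)\geq i
$$
for every vertex $v$ and all $i,j\geq 1$ with $j\leq\lambda_i$.
\end{enumerate}
\end{thm}

Part (\ref{main2}) says that the Weierstrass partition of $D$ at $v$ contains $\lambda$. The conjecture
of \cite{PS} asks for this when $|\lambda|\leq g$, with $D$ allowed to depend on $v$.

\begin{example}
\label{chain}
A chain of $g$ cycles has branchwidth at most $2$. By \cite{CDPR}, for suitable integer lengths of the arcs
it has no divisor of degree $d$ and rank at least $r$ unless (\ref{rho}) holds.
Hence, for every fixed $k\geq 2$, the range in part (\ref{main1}) is optimal up to the constant.
\end{example}

For the second result let $G_0$ be a graph of genus $g$ and let $\ell:E(G_0)\to\Z_{>0}$. We denote by $G_0(\ell)$ the graph
obtained by replacing every edge $e$ with a path of $\ell(e)$ edges.

\begin{defi}
\label{spread}
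The function $\ell$ is {\it separated} if $G_0$ has a spanning tree $T$ such that, for every
chord $e$, the length $\ell(e)$ is at least $g$ times the total length of the path in $T$ joining the ends of $e$.
\end{defi}

\begin{thm}
\label{planar}
Let $G_0$ be a planar graph of genus $g$ and let $\ell$ be separated.
If $r\geq 0$ and $1536\,(r+1)(g-d+r)\leq g$, then $G_0(\ell)$ has a divisor of degree $d$ and rank at least $r$.
\end{thm}

The two theorems are proved in Sections~\ref{proof} and \ref{planarsec}.

\subsubsection{A reduction}
\label{red}
Set $a=r+1$ and $b=g-d+r$, so that $d=g-1+a-b$. We look for a divisor $D$ of this degree with $h^0(D)\geq a$.
By (\ref{RR}) this is the same as $h^0(K-D)\geq b$. So every $D$ works if $b\leq 0$, and
otherwise we are free to exchange $a$ and $b$. If $a=1$ and $b\leq g$, then $d\geq 0$ and any effective divisor works.
In proving \ref{main}~(\ref{main1}) and \ref{planar} we may therefore assume
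$$
2\leq a\leq b.
$$

\section{Divisors via orientations}
The purpose of this section is Proposition~\ref{key}, which compares a divisor class on $G$ with
the classes it induces on subgraphs.

An orientation $O$ of $G$ defines a divisor of degree $g-1$,
$$
D_O=\sum_v(\operatorname{indeg}_O(v)-1)v.
$$
The opposite orientation defines $K-D_O$. We need the following known facts.
The first two are \cite{BN} Theorem 3.3; for the third see \cite{ABKS} section 4, or \cite{backman}.

\begin{lemma}
\label{facts}
\begin{enumerate}[(i)]
\item
\label{f1}
If $A$ is an acyclic orientation, then $h^0(D_A)=0$.
\item
\label{f2}
If $h^0(D)=0$, there are an acyclic orientation $A$ and an effective divisor $F$ with $D+F\sim D_A$.
\item
\label{f3}
Every divisor of degree $g-1$ is equivalent to $D_O$ for some orientation $O$.
\end{enumerate}
\end{lemma}

\subsubsection{Flows}
\label{flows}
A {\it flow} is a real function $\varphi$ on the directed edges of $G$ which changes sign when an edge is reversed.
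For a subgraph $H$ and a vertex $v$ of $H$, let $\partial_H\varphi(v)$ be the sum of $\varphi$ over the
edges of $H$ at $v$, all directed towards $v$. We write $\partial=\partial_G$.

A function $f:V(G)\to\Z$ gives the flow $df$, whose value on an edge directed from $u$ to $v$ is $f(v)-f(u)$.
The principal divisors are the $\partial df$. An orientation $O$ gives the flow $\varphi_O$, equal to $1/2$
on every edge directed as in $O$. If $H$ is connected, with canonical divisor $K_H$, then
\begin{equation}
\label{half}
D_{O|H}=\tfrac12K_H+\partial_H\varphi_O .
\end{equation}

\begin{prop}
\label{key}
Let $O$ be an orientation of $G$ and let $E$ be an effective divisor of degree $n$ with $h^0(D_O-E)=0$.
Then there are an acyclic orientation $A$ and a function $f:V(G)\to\Z$ such that the integer flow
\begin{equation}
\label{psi}
\psi:=\varphi_A+df-\varphi_O
\end{equation}
has the following properties.
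\begin{enumerate}[(a)]
\item
\label{ka}
$\partial\psi\geq -E$.
\item
\label{kb}
$|\psi(e)|\leq n$ for every edge $e$, and $|\partial_H\psi(v)|\leq n$ for every subgraph $H$ and every vertex $v$ of $H$.
\item
\label{kc}
For every connected subgraph $H$, the divisor $D_{O|H}+\partial_H\psi$ is not equivalent, on $H$, to an effective divisor.
\end{enumerate}
\end{prop}

\begin{proof}
By \ref{facts}~(\ref{f2}) there are $A$, $f$ and an effective $F$ such that
$$
D_O-E+F=D_A+\partial df.
$$
Then (\ref{half}) gives $\partial\psi=F-E$, whence (\ref{ka}).

To prove (\ref{kb}) we sort the vertices by the level sets of $f$, as is done for twisters on nodal curves in
\cite{cap} section 3. Number the vertices so that $f$ is nondecreasing and so that, inside each level set,
all the edges of $A$ go from a smaller to a larger number. This is possible because $A$ is acyclic.
Let $e$ be directed from $u$ to $v$, with $\psi(e)>0$. Then $\psi(e)\geq 1$, hence
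$$
\varphi_A(e)+df(e)\geq \tfrac12 .
$$
So either $f(v)>f(u)$, or $f(v)=f(u)$ and $e$ is directed as in $A$. In both cases $u$ precedes $v$.
Thus there is no directed cycle on which $\psi$ is positive.

An integer flow with this property is a sum of unit flows along simple directed paths, with
$\max\{0,-\partial\psi(v)\}$ paths starting at each vertex $v$. By (\ref{ka}) there are at most $n$ paths.
A simple path enters a given vertex at most once and leaves it at most once, so it contributes $0$ or $\pm1$ to
$\partial_H\psi(v)$, and also to $\psi(e)$. This proves (\ref{kb}).

Finally, (\ref{half}) and (\ref{psi}) give
$$
D_{O|H}+\partial_H\psi=D_{A|H}+\partial_Hdf.
$$
The last term is principal on $H$ and $A|H$ is acyclic, so (\ref{kc}) follows from \ref{facts}~(\ref{f1}).
\end{proof}

\section{Wells}
We now single out subgraphs whose genus is large compared with their boundary. We show
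that many of them force a divisor of large rank (\ref{crit}), and that a graph of small width
contains many of them (\ref{pack}).

\begin{defi}
\label{well}
Let $n\geq 0$. An {\it $n$-well} of $G$ is a connected subgraph $H$ such that
$$
g(H)-1\geq n\cdot\#\bd H.
$$
An orientation $O$ of $H$ is {\it $n$-full} if $D_O$ is equivalent, on $H$, to an effective divisor
having coefficient at least $n$ at every vertex of $\bd H$.
\end{defi}

Every $n$-well has an $n$-full orientation. Indeed it carries an effective divisor of degree $g(H)-1$
with the required coefficients, and \ref{facts}~(\ref{f3}) applies to $H$.

\begin{lemma}
\label{onewell}
Let $O$ be an orientation of $G$ whose restriction to an $n$-well $H$ is $n$-full.
Let $E$ be an effective divisor of degree at most $n$ whose support contains no interior vertex of $H$.
Then $h^0(D_O-E)\geq 1$.
\end{lemma}

\begin{proof}
Otherwise let $\psi$ be given by \ref{key}. At an interior vertex $v$ of $H$ we have
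$\partial_H\psi(v)=\partial\psi(v)\geq 0$, by (\ref{ka}). At a boundary vertex we have $\partial_H\psi(v)\geq -n$, by (\ref{kb}).
As $O|H$ is $n$-full, $D_{O|H}+\partial_H\psi$ is equivalent on $H$ to an effective divisor. This contradicts (\ref{kc}).
\end{proof}

Nothing is required of $O$ outside $H$, so the lemma can be applied to many wells at the same time.

\begin{cor}
\label{crit}
Let $2\leq a\leq b$, and assume that $G$ has $a$ pairwise edge-disjoint $(b-1)$-wells.
Then there are an orientation $O$ and a vertex $v$ such that
$$
h^0(D_O-(b-a)v)\geq a.
$$
\end{cor}

\begin{proof}
Choose $O$ to be $(b-1)$-full on each of the wells $H_1,\ldots,H_a$, and arbitrary elsewhere.
Since $G$ is connected and $H_1\neq G$, there is a vertex $v\in\bd H_1$; it is interior to none of the wells.
Let $E$ be effective of degree $a-1$. The interiors of the wells are disjoint, so one of them
misses the support of $E+(b-a)v$. This divisor has degree $b-1$, and we conclude by \ref{onewell}.
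\end{proof}

\begin{prop}
\label{pack}
Let $G$ have genus $g$ and branchwidth at most $k$, where $k\geq 1$. Let $n_1\geq\ldots\geq n_m\geq 0$ be integers with
$$
3k\sum_{i=1}^m(n_i+1)\leq g.
$$
Then $G$ has pairwise edge-disjoint subgraphs $H_1,\ldots,H_m$ such that $H_i$ is an $n_i$-well.
\end{prop}

\begin{proof}
Fix a spanning tree $T$ of $G$ and a branch decomposition $\B$ as in \ref{bw}. Set $q_i=k(n_i+1)$.

We prune $\B$ in $m$ steps. At step $i$ we choose a node $t_i$ of the current tree, delete the nodes strictly below it,
and turn $t_i$ into a leaf of a new kind, called a {\it mark}. So every leaf of the current tree is either a mark or an
edge of $G$ not used so far. The sets $E_t$ always refer to the original tree.

At the start of step $i$, for a node $t$ of the current tree let $c(t)$ and $s(t)$ be the numbers of chords and of marks
below $t$, and set
$$
w(t)=c(t)-q_is(t).
$$
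We shall choose $t_i$ so that the values $c_i=c(t_i)$ and $s_i=s(t_i)$, computed at this moment, satisfy
\begin{equation}
\label{step}
q_i(1+s_i)\leq c_i<q_i(2+s_i).
\end{equation}

Assume that this has been done at the steps $j<i$. Then
$$
w(\text{root})\geq g-2\sum_{j<i}q_j-\Bigl(\sum_{j<i}q_js_j+q_is(\text{root})\Bigr).
$$
The mark created at a step $h<i$ is counted exactly once in the bracket: either it was deleted at one
later step, or it is still present. It is counted with a coefficient at most $q_h$, since the
$q_j$ do not increase. Therefore
$$
w(\text{root})\geq g-3\sum_{j<i}q_j\geq 3q_i .
$$
Let $t_i$ be a node with $w(t_i)\geq q_i$ and with no other such node below it.
If $t_i$ is a leaf, it is a chord and $w(t_i)=1$. If not, $w(t_i)$ is the sum of the values of $w$ at its two children.
In both cases $w(t_i)<2q_i$. This proves (\ref{step}), and it shows that $t_i$ is not the root.

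Let $H'$ be the set of unused edges of $G$ below $t_i$ at the start of step $i$. It is not empty, it is not all of $E(G)$,
and the sets obtained at different steps are disjoint. It is the complement in $E_{t_i}$ of the sets $E_t$, for $t$ ranging over the $s_i$ marks
below $t_i$. Hence $\bd H'$ lies in the union of the boundaries of these $1+s_i$ sets, and (\ref{step}) gives
$$
c_i\geq (n_i+1)\,k(1+s_i)\geq (n_i+1)\,\#\bd H'.
$$
Both the number of chords and the size of the boundary are additive over connected components.
So $H'$ has a component $H_i$ containing at least $(n_i+1)\,\#\bd H_i$ chords.

Consider the forest with vertex set $V(H_i)$ formed by the edges of $T$ lying in $H_i$.
A component of this forest which misses $\bd H_i$ contains every edge of $T$ at each of its vertices. It would then equal $T$,
all the vertices of $G$ would be interior to $H_i$, and we would have $H_i=G$, which is not the case.
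Thus the forest has at most $\#\bd H_i$ components, and
$$
g(H_i)-1=\#E(H_i)-\#V(H_i)\geq (n_i+1)\,\#\bd H_i-\#\bd H_i .
$$
So $H_i$ is an $n_i$-well.
\end{proof}

\section{Proof of the main Theorem}
\label{proof}

\noindent
{\it Proof of Theorem~\ref{main}.}
For part (\ref{main1}) we use the notation of \ref{red}; thus $2\leq a\leq b$ and $3kab\leq g$.
Proposition~\ref{pack}, with $m=a$ and all $n_i$ equal to $b-1$, provides the wells needed in \ref{crit}.
The divisor $D_O-(b-a)v$ given there has degree $d$ and rank at least $r$.

For part (\ref{main2}) we may assume $|\lambda|\geq 1$. Let $\lambda'$ be the transposed partition and let $s$ be the largest
index with $\lambda_s\geq s$; this index is the same for $\lambda'$. Set $\lambda_0=\lambda_1$ and $\lambda'_0=\lambda'_1$. Then
$$
3k\sum_{h=0}^s(\lambda_h+\lambda'_h)\leq 12k|\lambda|\leq g.
$$
By \ref{pack} there are pairwise edge-disjoint subgraphs $H_0,\ldots,H_s,H'_0,\ldots,H'_s$ such that $H_h$ is a
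$(\lambda_h-1)$-well and $H'_h$ is a $(\lambda'_h-1)$-well. Choose an orientation $O$ which is $(\lambda_h-1)$-full on
every $H_h$, and whose opposite is $(\lambda'_h-1)$-full on every $H'_h$. We claim that $D=D_O$ works.
Fix a vertex $v$ and integers $i,j\geq 1$ with $j\leq\lambda_i$.

Suppose first that $i\leq j$. Then $i\leq s$, and $\lambda_h\geq j$ for $h=0,\ldots,i$.
Let $E$ be effective of degree $i-1$. The divisor $E+(j-i)v$ has degree $j-1$ and is supported on at most $i$ vertices.
So it misses the interior of one of the $i+1$ wells $H_0,\ldots,H_i$, and \ref{onewell} gives
$h^0(D-(j-i)v-E)\geq 1$. Hence $h^0(D+(i-j)v)\geq i$.

Suppose now that $i>j$. We have $i\leq\lambda'_j$, and $K-D$ is the divisor of the opposite orientation.
The same argument, with the wells $H'_0,\ldots,H'_j$, gives
$$
h^0(K-D+(j-i)v)\geq j.
$$
By (\ref{RR}) we get $h^0(D+(i-j)v)\geq j+(i-j)=i$. \qed

\

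Two special cases deserve to be stated separately.

\begin{cor}
\label{cases}
\begin{enumerate}
\item
A graph of genus $g$ and branchwidth at most $k$, with $k\geq 1$, has a divisor of degree $g-1$ and rank at least
$\lfloor\sqrt{g/3k}\rfloor-1$. In particular, asymptotic Brill--Noether existence at the half-canonical degree, in the sense of
\cite{manj}, holds for every family of graphs which excludes a planar minor and whose genus tends to infinity.
\item
A graph of genus $g$ with no $K_4$ minor has a divisor of degree $d$ and rank at least $r\geq 0$ whenever $6(r+1)(g-d+r)\leq g$.
\end{enumerate}
\end{cor}

\section{Planar graphs}
\label{planarsec}
Planar graphs have unbounded branchwidth, so Theorem~\ref{main} gives no uniform constant for them.
We shall see that a long path can be discarded at no cost, so that it does not count towards the boundary of a well.

\begin{lemma}
\label{long}
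Let $1\leq a\leq b$. Let $G$ be obtained from a graph $G'$ by attaching paths, each meeting the rest of $G$ only at its two
ends, which are vertices of $G'$. Assume that each path, of length $\ell$ and with ends $x$ and $y$, satisfies
$$
\lfloor \ell/2\rfloor>b\cdot\operatorname{dist}_{G'}(x,y).
$$
Let $O'$ be an orientation and $v$ a vertex of $G'$ such that $h^0(D_{O'}-(b-a)v)\geq a$ on $G'$.
Then $O'$ extends to an orientation $O$ of $G$ such that $h^0(D_O-(b-a)v)\geq a$ on $G$.
\end{lemma}

\begin{proof}
Orient each path so that at least $\lfloor \ell/2\rfloor$ of its edges point in each of the two directions.
Suppose that $h^0(D_O-(b-a)v-E)=0$ for some effective $E$ of degree $a-1$.
Apply \ref{key} to the divisor $E+(b-a)v$, which has degree $b-1$, to get $A$, $f$ and $\psi$.
By (\ref{psi}) and (\ref{kb}) we have $|df|\leq b$ on every edge.

Let $e_1,\ldots,e_\ell$ be the edges of one of the paths, directed from $x$ to $y$. Let $\epsilon$ be the degree of the
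part of $E$ supported on its inner vertices. By (\ref{ka}),
\begin{equation}
\label{along}
\psi(e_\ell)-\psi(e_j)\leq\epsilon\qquad\text{for all } j.
\end{equation}
We claim that $\psi(e_\ell)\leq\epsilon$. If not, then $\psi(e_j)\geq 1$ for all $j$, and so
$$
df(e_j)=\psi(e_j)+\varphi_O(e_j)-\varphi_A(e_j)\geq \tfrac12+\varphi_O(e_j).
$$
The right side is $0$ or $1$, and it is $1$ at least $\lfloor \ell/2\rfloor$ times. Thus
$f(y)-f(x)\geq\lfloor \ell/2\rfloor$, whereas $|df|\leq b$ gives $f(y)-f(x)\leq b\cdot\operatorname{dist}_{G'}(x,y)$.
This proves the claim. By symmetry $-\psi(e_1)\leq\epsilon$.

The path contributes $-\psi(e_1)$ to $\partial\psi(x)$ and $\psi(e_\ell)$ to $\partial\psi(y)$.
Each of these two numbers is at most $\epsilon$, and so is their sum, by (\ref{along}).
Hence the sum of their positive parts is at most $\epsilon$. Adding over all the paths and using (\ref{ka}) again, we get
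$$
\partial_{G'}\psi\geq-(b-a)v-E'
$$
for an effective divisor $E'$ on $G'$ with $\deg E'\leq\deg E=a-1$. By the hypothesis on $O'$, the divisor $D_{O'}+\partial_{G'}\psi$ is then
equivalent on $G'$ to an effective divisor. This contradicts (\ref{kc}).
\end{proof}

\noindent
{\it Proof of Theorem~\ref{planar}.}
By \ref{red} we may assume $2\leq a\leq b$ and $1536\,ab\leq g$. Let $T$ be the spanning tree of \ref{spread}
and set $M=192\,b$, so that $g\geq 8aM$.

Embed $G_0$ in the plane. Replace each vertex $u$ by a path $P_u$ with $\operatorname{val}(u)$ vertices, and attach the edges at $u$ to
these vertices, one to each, following their cyclic order. We get a planar graph with all valences at most $3$.
The edges of $T$ and of the paths $P_u$ form a spanning tree $\widehat T$ of it. The chords are the same as before, and
each vertex carries at most one end of a chord.

Root $\widehat T$ at a leaf, so that each vertex has at most two children.
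Visit the vertices other than the root, children before parents. At a vertex $z$, consider the subtree formed by
$z$ and by those of its descendants which are still joined to it.
Cut the edge above $z$ if this subtree carries at least $M$ chord ends, or if two cut edges hang from it.
Call {\it pieces} the components which remain at the end.
By induction along the tree, each piece carries fewer than $2M$ chord ends and has at most two cut edges hanging from it.
So it meets at most three cut edges.

Let $p$ be the number of pieces; there are $2g\geq 2M$ chord ends, so $p\geq 2$.
Let $h\leq 2g/M$ be the number of pieces carrying at least $M$ chord ends. The pieces form a rooted tree whose
leaves are all among these $h$ pieces. Therefore at most $h-1$ pieces have two children.
Every piece except possibly the root is of one of these two kinds, hence
$$
p\leq 2h\leq 4g/M.
$$

Call a {\it link} a set $\{C,C'\}$ of pieces, possibly with $C=C'$, such that some chord has one end in $C$ and the other in $C'$.
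Contracting the pieces gives a planar multigraph on $p$ vertices, possibly with loops. So there are at most $3p+p=4p$ links.
Call a link {\it thick} if it has at least $6b$ chords. The number of chords in the other links is less than
$$
6b\cdot 4p\leq 96\,bg/M=g/2 .
$$
Take a maximal family of thick links no two of which share a piece, and let $m$ be its size.
Every chord of a thick link has an end in one of the at most $2m$ pieces used by the family.
So $g/2<2m\cdot 2M$, and $m>g/8M\geq a$. We keep $a$ links of the family.

Let $G'\subset G_0(\ell)$ be the subgraph formed by the subdivided edges of $T$ and by the subdivided chords of these $a$ links.
When the paths $P_u$ are contracted, each piece becomes a subtree of $T$, possibly a single vertex.
To a chosen link $\{C,C'\}$ associate the subgraph $H\subset G'$ obtained by subdividing the union of the images of $C$ and $C'$ and of
the chords of the link. These $a$ subgraphs are connected and pairwise edge-disjoint.
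Before subdivision, $H$ is obtained by adding at least $6b$ edges to a forest with at most two components. Hence
$$
g(H)-1\geq 6b-2.
$$

A boundary vertex of $H$ in $G'$ is a vertex $u$ of $G_0$ such that $P_u$ meets $C$ or $C'$, say $C$.
Suppose that no vertex of $P_u\cap C$ lies on a cut edge. Then $C$ contains $P_u$ and all the edges of $T$ at $u$.
Every chord of $G'$ at $u$ has an end in $C$, so it belongs to our link. Thus $u$ would be interior to $H$.
Since each piece meets at most three cut edges, we conclude that $\#\bd H\leq 6$. So $H$ is a $(b-1)$-well of $G'$.

Corollary~\ref{crit} now gives $O'$ and $v$ with $h^0(D_{O'}-(b-a)v)\geq a$ on $G'$.
Let $e$ be a chord not used in $G'$, and let $L\geq 1$ be the length of the path in $T$ joining its ends.
Then $\lfloor\ell(e)/2\rfloor\geq\lfloor gL/2\rfloor>bL$.
So Lemma~\ref{long} applies, and it yields a divisor on $G_0(\ell)$ of degree $g-1+a-b=d$ and rank at least $r$. \qed

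\begin{remark}
\label{density}
Suppose that $g\geq 1$ and that the lengths of any two edges of $G_0$ differ by a factor of at least $g+1$.
Let $T$ be the spanning tree of least total length. A chord $e$ is the longest edge of the cycle which it closes, so the rest of that
cycle has length at most $\ell(e)\sum_{j\geq 1}(g+1)^{-j}=\ell(e)/g$. Thus $\ell$ is separated.

Now choose the lengths independently in $\{1,\ldots,N\}$, giving the value $n$ a probability proportional to $1/n$.
For fixed $G_0$, the condition above fails with probability $O(1/\log N)$.
In this sense Theorem~\ref{planar} applies to a set of subdivisions of logarithmic density one, for every planar graph.
\end{remark}

\end{document}
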